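\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ed}{\mathtt{ed}}
\newcommand{\slack}{\mathtt{sl}}
\newcommand{\codim}{\operatorname{codim}}

\title{A Superlinear Lower Bound for Linear Sketches of Edit Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two parties each hold a table of binary strings, and the edit distances between corresponding rows add up to at most $k$. Each sends a single message to a referee, who holds neither table and must list edit operations that turn one into the other. We consider randomized protocols that are linear over $\F$: a message is the XOR of one contribution per row, and a contribution may be any function of that row. We prove that such messages need $k\cdot 2^{\Omega(\sqrt{\log k})}$ bits. This holds for tables of size polynomial in $k$, and even if the referee may use $k\cdot2^{c\sqrt{\log k}}$ operations for a small constant $c>0$. Size $k\cdot\mathtt{polylog}$ is therefore impossible, although linear protocols reach it for Hamming distance, and also for edit distance when the receiver holds one of the tables. The proof combines the polynomial Freiman--Ruzsa theorem with an entropy inequality on the Fano plane. As an application, we get the same bound on the memory of any streaming algorithm, linear or not, for tables given by XOR updates.
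\end{abstract}

\section{Introduction}

Consider two parties whose binary strings have length at most $n$ and edit distance at most $k$. In \emph{document exchange}, one party sends a message from which the other reconstructs the sender's string. Belazzougui~\cite{Bel15} gave an efficient deterministic protocol with $O(k^2+k\log^2n)$ bits, and this was reduced to $O(k\log^2(n/k))$ in~\cite{CJLW18,Hae19}. In the harder \emph{sketching} problem of Belazzougui and Zhang~\cite{BZ16}, both parties write to a referee who has neither string and must output the edit operations. Up to factors $\mathtt{polylog}(n)$, the sketch size went from $k^8$~\cite{BZ16} to $k^3$~\cite{JNW21} and $k^2$~\cite{KPS21,BK23}. Kouck\'y and Saks~\cite{KS24} then obtained $k\cdot2^{O(\sqrt{\log n\log\log n})}$. Their extra factor comes from the embedding of edit distance into $\ell_1$ of Ostrovsky and Rabani~\cite{OR07}, whose distortion is now known to be optimal up to the constant in the exponent~\cite{OAI26}. A sketch need not come from an embedding, however, and the counting bound on its size is only $\Omega(k\log(n/k))$~\cite{JNW21}. The remaining question is whether sketching, like document exchange, can be done with $k\cdot\mathtt{polylog}(n)$ bits.

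We show that the answer is negative for linear sketches in characteristic two. The inputs are tables of $k$ rows, each of length at most $k^2$, with total edit distance at most $k$. A sketch is \emph{linear} if it is the XOR of contributions of the rows.\footnote{This asks much less than linearity in the characters, which is ruled out in~\cite{AGMP13}.} A contribution may be computed in any way from its row and public randomness. For instance, one may parse, hash or embed each row into a set of features, subsample the features, and reconcile the resulting sets by syndromes. For some constant $c>0$, we prove that every linear sketch needs $k\cdot2^{c\sqrt{\log k}}$ bits, even when the referee is allowed $k\cdot2^{c\sqrt{\log k}}$ operations (Theorem~\ref{thm:main}). For comparison, the sketch of~\cite{KS24} gives $O(k)$ operations on these inputs with $k\cdot2^{O(\sqrt{\log k\log\log k})}$ bits.\footnote{Pad the rows to a common length, tag each letter with its row number, and concatenate.} Our bound extends to all algorithms for streams of XOR updates (Theorem~\ref{thm:stream}).

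The proof has two parts. The first applies to any linear sketch of size $s$. We show that $t$ random changes essentially erase a subspace of the sketch, and that modulo this subspace one change has entropy at most $s/t^{1-\varepsilon}$. This rests on the theorem of Gowers, Green, Manners and Tao~\cite{GGMT25} and on a method of Cohen~\cite{Coh25}. The second part is a family of strings with $h=\Theta(\sqrt{\log k})$ levels. Edit distance grows by a factor $3$ per level, while entropy can grow only by a factor $11/4$.

The result falls short of a complete answer. It does not cover arbitrary nonlinear two-message protocols, linear sketches in other characteristics, or sketches that report only the value of the distance. We also do not prove a matching upper bound inside our model.

\section{Tools and Preliminaries}

This section fixes notation and proves the statement about sums of random vectors that drives the lower bound.

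\subsection{Scripts and matchings}

A \emph{script} is a sequence of insertions, deletions and substitutions. Each operation gives a position and, unless it is a deletion, the new letter. We write $\ed(x,y)$ for the least length of a script that turns $x$ into $y$.

A \emph{matching} between $x$ and $y$ is an increasing partial bijection between their positions that joins equal letters. Its \emph{cost} is the total number of unmatched positions in the two strings. Its \emph{displacement} is the largest $|i-j|$ over its pairs $(i,j)$. The letters left untouched by a script of length $e$ form a matching of cost at most $2e$. The script and $|x|$ determine this matching, and they determine the letters of $y$ at the unmatched positions.

\subsection{Entropy and sources}

Random variables take finitely many values, logarithms are binary, and vector spaces are finite and over $\F$. For a subspace $V$, we write $\pi_V$ for the quotient map and $U_V$ for a uniform element of $V$. The \emph{Ruzsa distance} is
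\[
d[X;Y]=H(X'+Y')-\tfrac12H(X)-\tfrac12H(Y),
\]
where $X',Y'$ are independent copies of $X,Y$. It is unchanged by translating either variable, obeys the triangle inequality, and satisfies $|H(X)-H(Y)|\le2d[X;Y]$; see~\cite{GGMT25}. Since $H(X'+U_V)=H(\pi_VX)+\dim V$, we have
\begin{equation}\label{eq:dU}
2d[X;U_V]=H(X)+\dim V-2H(X\mid\pi_VX).
\end{equation}
We quote the entropic polynomial Freiman--Ruzsa theorem and the entropic Balog--Szemer\'edi--Gowers lemma.

\begin{lemma}[{\cite[Theorem 1.8]{GGMT25}}]\label{lem:pfr}
For every random vector $X$ there is a subspace $V$ with $d[X;U_V]\le6d[X;X]$.
\end{lemma}

\begin{lemma}[{\cite[Lemma A.2]{GGMT25}}]\label{lem:bsg}
Let $P,Q$ be jointly distributed random vectors. Let $P_z,Q_z$ denote them conditioned on $P+Q=z$. For $z$ distributed as $P+Q$,
\[
\E_z\,d[P_z;Q_z]\le3I(P;Q)+2H(P+Q)-H(P)-H(Q).
\]
\end{lemma}

A \emph{source} $\X=(X\mid A)$ is a random vector $X$ together with side information $A$. Its entropy is $H(\X)=H(X\mid A)$. Given a subspace $V$ and independent copies $(X_i,A_i)$ of $(X,A)$, we define four further sources:
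\begin{align*}
\X/V&=(\pi_VX\mid A), & \X^-&=(X_1+X_2\mid A_1,A_2),\\
\X_V&=(X\mid\pi_VX,A), & \X^+&=(X_1\mid X_1+X_2,A_1,A_2).
\end{align*}
The signs are those of Ar\i kan's polarization transform~\cite{Ari09}. We regard $\X_V$ as a source in $V$, by subtracting a fixed representative of the coset $\pi_VX$. The chain rule gives
\[
H(\X/V)+H(\X_V)=H(\X),\qquad H(\X^-)+H(\X^+)=2H(\X).
\]
Also $H(\X^+)\le H(\X)\le H(\X^-)$ and $(\X/V)^-=\X^-/V$. From these facts and $H(\X^-)\ge H(\X^-/V)$ we get
\begin{equation}\label{eq:plus}
H(\X^+)\le H((\X/V)^+)+2H(\X_V).
\end{equation}

\begin{lemma}\label{lem:pfrsource}
For every source $\X$ there is a subspace $V$ with
\[
H(\X/V)+\dim V-H(\X_V)\le26\,\bigl(H(\X^-)-H(\X)\bigr).
\]
\end{lemma}
\begin{proof}
Let $\Delta=H(\X^-)-H(\X)$, and let $X_a$ be $X$ conditioned on $A=a$. Then $\E_{a,b}\,d[X_a;X_b]=\Delta$. Fix $b$ with $\E_a\,d[X_a;X_b]\le\Delta$. The triangle inequality gives $d[X_b;X_b]\le2\Delta$, so Lemma~\ref{lem:pfr} provides $V$ with $d[X_b;U_V]\le12\Delta$. Hence $\E_a\,d[X_a;U_V]\le13\Delta$, and we apply~\eqref{eq:dU}.
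\end{proof}

\subsection{Sums of independent copies}

The next lemma says that, after a small subspace is factored out, adding two copies of a source nearly doubles its entropy. It is a version with side information of a theorem of Cohen~\cite{Coh25}. The proof follows his inductive strategy and the endgame of~\cite{GGMT25}.

\begin{lemma}\label{lem:moderate}
For every $\varepsilon>0$ there is $K\ge1$ with the following property. For every $D>0$ and every source with $H(\X)\le D$, there is a subspace $V$ with $\dim V\le KD$ and $H((\X/V)^+)\le\varepsilon D$.
\end{lemma}
\begin{proof}
Call $\eta\in[0,1]$ \emph{admissible} if the lemma holds with the weaker conclusion
\[
H((\X/V)^+)\le\eta H(\X/V)+\varepsilon D.
\]
The value $1$ is admissible. The infimum $\eta$ of the admissible values is itself admissible, because of the term $\varepsilon D$. Suppose that $\eta>0$, and put $c=\eta^2/400$. We show that $\eta-c$ is admissible, which is a contradiction.

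\emph{Passing to a quotient.} Fix $\varepsilon$ and put $\varepsilon'=c\varepsilon/6$. Let $K'\ge1/c$ be a constant that works for $\eta$ and $\varepsilon'$. The entropies of $\X$, $\X^-$ and $\X^{--}$ add up to at most $7D$. As long as factoring out some subspace of dimension at most $4K'D$ lowers one of them by more than $\varepsilon'D$, we do so. This stops within $7/\varepsilon'$ steps, at a source $\Y=\X/V_0$ with $\dim V_0\le28K'D/\varepsilon'$.

Let $\T$ be any of $\Y^+,\Y^-,\Y^{-+},\Y^{--}$. Each is one of $\Y,\Y^-,\Y^{--}$, possibly with more side information. Therefore $H(\T)\le4D$, and
\begin{equation}\label{eq:free}
H(\T_V)\le\varepsilon'D\qquad\text{whenever }\dim V\le4K'D.
\end{equation}
Define the \emph{slack} of a source by $\slack(\T)=\eta H(\T)-H(\T^+)$. The admissibility of $\eta$, together with \eqref{eq:plus} and \eqref{eq:free}, gives $\slack(\T)\ge-6\varepsilon'D$ for these four sources.

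Write $\beta=H(\Y)$. We must show that $H(\Y^+)\le(\eta-c)\beta+\varepsilon D$, so assume the opposite. Then $\slack(\Y)\le c\beta$ and $\beta>\varepsilon D$. In particular, the four slacks above are at least $-c\beta$.

\emph{Four copies.} Take independent copies $(Y_i,A_i)$ of $\Y$, for $i=1,\dots,4$, and set
\[
P=Y_1+Y_2,\qquad Q=Y_1+Y_3,\qquad C=(Y_1+Y_2+Y_3+Y_4,\,A_1,\dots,A_4).
\]
Let $\FF=\Y^{-+}=(P\mid C)$. By symmetry, each of $P$, $Q$ and $P+Q$ has entropy $H(\FF)$ given $C$. Also $H(\Y^{+-})=H(Q\mid P,C)$. Hence
\[
J:=H(\Y^{-+})-H(\Y^{+-})=I(P;Q\mid C)\ge0.
\]
Using $H(\Y^{+-})+H(\Y^{++})=2H(\Y^+)$, we obtain
\[
\slack(\Y^-)+\slack(\Y^+)+J=2\,\slack(\Y).
\]
It follows that $J\le4c\beta$ and $\slack(\Y^-)\le3c\beta$. The same identity for $\Y^-$ in place of $\Y$ gives $\slack(\FF)\le7c\beta$. Consequently
\[
H(\FF)\ge(\eta-3c)\beta\qquad\text{and}\qquad H(\FF^+)\ge(\eta^2-10c)\beta.
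\]

\emph{Finding a subspace.} Let $P_\omega$ be $P$ conditioned on $(C,P+Q)=\omega$. Under this conditioning, $Q$ is a translate of $P$. Lemma~\ref{lem:bsg}, applied for each value of $C$, therefore gives $\E_\omega\,d[P_\omega;P_\omega]\le3J$. By Lemma~\ref{lem:pfr} there are subspaces $V_\omega$ such that $d_\omega=d[P_\omega;U_{V_\omega}]$ has mean at most $18J$.

For any random vector $F$ independent of $P_\omega$, equation \eqref{eq:dU} and the triangle inequality give
\begin{align*}
H(F\mid\pi_{V_\omega}F)&\ge\tfrac12H(F)+\tfrac12H(P_\omega)-d[F;P_\omega]-2d_\omega\\
&=H(F)+H(P_\omega)-H(F+P_\omega)-2d_\omega.
\end{align*}
We average over $\omega$ and, independently, over the conditional distributions $F$ of the source $\FF$. The mean of $H(P_\omega)$ is $H(\FF)-J$, and the mean of $H(F+P_\omega)$ is at most $H(\FF^-)$. Thus
\[
\E_\omega H(\FF_{V_\omega})\ge H(\FF^+)-37J\ge(\eta^2-158c)\beta=242c\beta.
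\]
On the other hand, $H(\FF)\le2\beta$ and $\E_\omega\dim V_\omega\le H(\FF)+36J\le3D$. So $\dim V_\omega$ exceeds $4K'D$ with probability at most $c$. By \eqref{eq:free},
\[
\E_\omega H(\FF_{V_\omega})\le\varepsilon'D+2c\beta\le3c\beta,
\]
which is the desired contradiction.
\end{proof}

For $\rho\in[0,1]$, call a source \emph{$\rho$-spread} if $H(\X/V)\ge\rho\codim V$ for every subspace $V$ of its ambient space.

\begin{lemma}\label{lem:spread}
For every $\lambda\in(1,2)$ there is $\rho_0>0$ with the following property. If $\X$ is $\rho$-spread, then $\X^-$ is $\varphi(\rho)$-spread for each of the two functions
\[
\varphi(\rho)=\rho+\frac{\min(\rho,1-\rho)}{26}\qquad\text{and}\qquad\varphi(\rho)=\min(\lambda\rho,\rho_0).
\]
\end{lemma}
\begin{proof}
Quotients of a $\rho$-spread source are $\rho$-spread. It is therefore enough to prove $H(\X^-)\ge\varphi(\rho)s$, where $s$ is the ambient dimension.

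Assume first that $H(\X)=\rho s$, with $\rho s>0$. Then $H(\X_V)\le\rho\dim V$ for every $V$. The left side in Lemma~\ref{lem:pfrsource} is at least
\[
\rho\codim V+(1-\rho)\dim V\ge\min(\rho,1-\rho)\,s,
\]
which settles the first function. For the second, take $K$ from Lemma~\ref{lem:moderate} with $\varepsilon=(2-\lambda)/3$, and let $\rho_0=\varepsilon/K$. If $\rho>\rho_0$, then $H(\X^-)\ge H(\X)$ suffices. Otherwise, that lemma and \eqref{eq:plus} give
\[
H(\X^+)\le(\varepsilon+2\rho K)H(\X)\le3\varepsilon H(\X),
\]
so $H(\X^-)\ge\lambda H(\X)$.

For the general case we may assume $\rho>0$, and we use induction on $s$. Choose a proper subspace $V$ that minimizes $\rho'=H(\X/V)/\codim V$, so that $\rho'\ge\rho$. The first case applies to $\X/V$ with parameter $\rho'$. For $V'\subseteq V$,
\[
H(\X_V/V')=H(\X/V')-H(\X/V)\ge\rho'(\dim V-\dim V'),
\]
so $\X_V$ is $\rho'$-spread in $V$. Since $\varphi$ is nondecreasing, induction gives
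\[
H(\X^-)\ge H((\X/V)^-)+H((\X_V)^-)\ge\varphi(\rho')s\ge\varphi(\rho)s.\qedhere
\]
\end{proof}

The following lemma is the only result of this subsection that is used later.

\begin{lemma}\label{lem:noise}
Let $0<\varepsilon<1$, and let $t$ be sufficiently large in terms of $\varepsilon$. Let $X$ be any random vector in $\F^s$, and let $Z$ be the sum of $t$ independent copies of $X$. There is a subspace $V$ such that
\[
H(\pi_VX)\le s\,t^{-1+\varepsilon},
\]
and such that every random vector $T$ independent of $Z$ satisfies
\[
H(Z+T)-H(Z)\le H(\pi_VT)+s\,t^{-\varepsilon/40}.
\]
\end{lemma}
\begin{proof}
Put $\delta=t^{-1+\varepsilon}$, and choose $V$ to minimize $H(\pi_VX)+\delta\dim V$. Comparison with the whole space gives $H(\pi_VX)\le\delta s$. Comparison with the subspaces of $V$ shows that the source $(X\mid\pi_VX)$ is $\delta$-spread in $V$.

We apply the operation $\Y\mapsto\Y^-$ to this source $\lfloor\log t\rfloor$ times, and follow its spread with Lemma~\ref{lem:spread} for $\lambda=2^{1-\varepsilon/3}$. The spread reaches $\rho_0$ within $(1-2\varepsilon/3)\log t+1$ steps. It reaches $1/2$ after $O_\varepsilon(1)$ more. At least $(\varepsilon/2)\log t$ steps remain, and each multiplies the gap to $1$ by $25/26$. The final source is therefore $(1-t^{-\varepsilon/40})$-spread.

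Its entropy is that of $Z$ given the images under $\pi_V$ of the first $2^{\lfloor\log t\rfloor}$ summands and the values of the others. Hence $H(Z\mid\pi_VZ)\ge\dim V-s\,t^{-\varepsilon/40}$. The claim now follows from
\[
H(Z+T)\le H(\pi_VZ)+H(\pi_VT)+\dim V.\qedhere
\]
\end{proof}

\section{Linear Sketches for Edit Distance}

A \emph{table} is a tuple $x=(x_1,\dots,x_N)$ of binary strings of length at most $n$. A \emph{linear sketch} of size $s$ consists of functions $f_i,g_i:\{0,1\}^{\le n}\to\F^s$, chosen with public randomness. The referee receives
\[
\sum_if_i(x_i)+\sum_ig_i(y_i).
\]
Two separate messages are the special case in which the $f_i$ and the $g_i$ use disjoint coordinates. After subtracting constants, we may assume that all these functions vanish on the empty string.

The promise is that $\sum_i\ed(x_i,y_i)\le k$. The referee \emph{succeeds with factor $\alpha$} if it outputs, for each $i$, a script that turns $x_i$ into $y_i$, and the scripts have total length at most $\alpha k$. Computation is unrestricted.

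\subsection{When the receiver holds a table}

We first note that linearity costs little in document exchange. For $j=0,\dots,\lceil\log k\rceil$, the sender computes for each row the deterministic message of~\cite{CJLW18,Hae19} for distance $2^j$. It views these $N$ messages as elements of a field of characteristic two, and sends a Reed--Solomon syndrome that corrects $2k/2^j$ of them.

The receiver keeps a guess for $x$, initially equal to $y$. At level $j$, it computes the messages of its guess, corrects them, and decodes each row afresh from $y_i$. After this, only rows at distance more than $2^j$ can be wrong. There are at most $k/2^j$ of those, as the next level requires. This protocol is linear and deterministic, and it uses $O(k\log k\,(\log^2n+\log N))$ bits.

A referee who holds no table cannot compute the messages of the rows already repaired. We will see that this difficulty cannot be avoided.

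\subsection{A recursive family of strings}

As in the work of Khot and Naor~\cite{KN06}, we use cheap shifts to make edit distance imitate a quotient of the Hamming cube. Our quotient is the one defined by the concatenated seven-qubit code of Steane~\cite{Ste96}.

Fix integers $h,r\ge1$, and let $L=6\cdot7^h$. Take a complete $7$-ary tree of height $h$. The children of a node $\nu$ are called $\nu a$, where $a$ runs through the seven nonzero vectors of $\F^3$ in a fixed order. Let $\Theta$ be the space of $\F$-valued functions on the leaves. Write $\one$ for the all-ones function, and $\one_\nu$ for the indicator of the leaves below $\nu$.

Our letters are pairs of a leaf and a bit. For $\theta\in\Theta$ and a leaf $\nu$, let $W_\nu(\theta)$ be the letter $(\nu,\theta(\nu))$ repeated $r$ times. For an inner node $\nu$ and $\tau\in\mathbb{Z}^3$, let
\[
G_\nu(\theta,\tau)=\prod_aW_{\nu a}\bigl(\theta+\langle a,\tau\rangle\one\bigr),\qquad
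W_\nu(\theta)=\prod_{\tau\in\{1,\dots,L\}^3}G_\nu(\theta,\tau).
\]
Products are concatenations, the second in lexicographic order, and $\langle a,\tau\rangle$ is taken modulo $2$. We call $G_\nu(\theta,\tau)$ a \emph{group}, and its seven factors \emph{blocks}. The word $W_\nu(\theta)$ depends only on the values of $\theta$ below $\nu$. At height $j$ it has length $n_j=r(7L^3)^j$. We write $W(\theta)$ for the word at the root.

For an inner node $\nu$ and $\sigma\in\{0,1\}^3$, let
\[
z_{\nu,\sigma}=\sum_a\langle a,\sigma\rangle\one_{\nu a}.
\]
The \emph{elementary vectors} come in $h+2$ types. Type $*$ is the zero vector. Type $0$ consists of the $\one_\nu$ with $\nu$ a leaf. Type $j\ge1$ consists of the $z_{\nu,\sigma}$ with $\nu$ of height $j$. A random vector of a given type is drawn by choosing $\nu$ and $\sigma$ uniformly.

\begin{lemma}\label{lem:cheap}
If $v$ is elementary, then $\ed(W(\theta),W(\theta+v))\le7^{-h}n_h$.
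\end{lemma}
\begin{proof}
Each leaf accounts for a fraction $7^{-h}$ of the letters, which settles type $0$.

For $v=z_{\nu,\sigma}$ we have $G_\nu(\theta+v,\tau)=G_\nu(\theta,\tau+\sigma)$. So $W_\nu(\theta)$ and $W_\nu(\theta+v)$ share at least $(L-1)^3$ groups in the same order, and their distance is at most $6/L$ times their length. The same holds with $\theta+\one$ in place of $\theta$. The word $W(\theta)$ consists of copies of $W_\nu(\theta)$ and $W_\nu(\theta+\one)$, and of letters that $v$ does not affect. Hence the distance is at most $6n_h/L$.
\end{proof}

Let $\mu_j=r(3L^3)^j/9$. The next lemma shows that adding $\one$ costs at least about $3^h$ times the bound of Lemma~\ref{lem:cheap}.

\begin{lemma}\label{lem:far}
Let $\nu$ have height $j$, and let $\theta\in\Theta$.
\begin{enumerate}
\item Every matching between $W_\nu(\theta)$ and $W_\nu(\theta+\one)$ has cost at least $\mu_j$.
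\item Let $j\ge1$. Let $x$ and $y$ be concatenations of \emph{even} groups $G_\nu(\theta,\tau)$ and \emph{odd} groups $G_\nu(\theta+\one,\tau)$, with arbitrary values of $\tau$. Suppose that, in some matching, $g$ groups of $x$ have no letter matched into a group of the same parity. Then this matching has cost at least $3g\mu_{j-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 is clear for $j=0$. For $j\ge1$ it is part 2 with $g=L^3$. We prove part 2, assuming part 1 at height $j-1$.

Number the blocks of each string from $1$. Draw an edge $(i,i')$ if some letter of block $i$ of $x$ is matched into block $i'$ of $y$. Add the edge $(0,0)$ and an edge just past the ends of the two strings. Different children of $\nu$ use different letters, so every edge has $i\equiv i'\pmod 7$. Edges do not cross, so we can list them with both coordinates nondecreasing.

Call a step between consecutive edges \emph{regular} if both coordinates increase by exactly one. Let $u$ be the number of blocks, in either string, that have no edge. By the congruence, an irregular step increases some coordinate by at least two, and so skips such a block. There are therefore at most $u$ irregular steps.

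Discard each group of $x$ that contains a block without an edge, or a block with an edge adjacent to an irregular step. This discards at most $3u$ groups. The seven blocks of each remaining group are joined one to one with the seven blocks of a group of $y$, and these fourteen blocks have no other edges.

For at least $g-3u$ remaining groups, the partner has the opposite parity. Let $\tau$ and $\tau'$ be the indices of such a pair of groups. At least three nonzero $a$ satisfy $\langle a,\tau+\tau'\rangle=0$. For each of them, the two blocks have the form $W_{\nu a}(\theta')$ and $W_{\nu a}(\theta'+\one)$, and so contain at least $\mu_{j-1}$ unmatched letters. Since $n_{j-1}\ge9\mu_{j-1}$, the cost is at least
\[
u\,n_{j-1}+3(g-3u)\mu_{j-1}\ge3g\mu_{j-1}.\qedhere
\]
\end{proof}

Entropy cannot grow at this rate.

\begin{lemma}\label{lem:fano}
Let $(A_\xi)_{\xi\in\Theta}$ be random vectors whose joint distribution is invariant under translation of the index. Put $\|v\|=H(A_0+A_v)$. Suppose that, for each type, a random elementary vector $v$ of that type has $\E\|v\|\le b$. Then
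\[
\|\one\|\le19\,(11/4)^h\,b.
\]
\end{lemma}
\begin{proof}
By invariance, $H(A_x+A_y)=\|x+y\|$, so $\|\cdot\|$ is subadditive.

Fix an inner node $\nu$. Write $e_a=\one_{\nu a}$ and $\gamma=\max_\sigma\|z_{\nu,\sigma}\|$. The vectors $z_{\nu,\sigma}$ form a subspace, and we write $\equiv$ for congruence modulo it. Congruent vectors have values of $\|\cdot\|$ that differ by at most $\gamma$. For any basis $a,a',a''$ of $\F^3$ we have
\begin{equation}\label{eq:relations}
\one_\nu\equiv e_a+e_{a'}+e_{a+a'},\qquad e_a+e_{a'}+e_{a''}\equiv e_{a+a'+a''}.
\end{equation}

Say that $w$ lies \emph{between} $x$ and $y$ \emph{via} $(a,a')$ if $w+x\equiv e_a$ and $w+y\equiv e_{a'}$. In that case
\begin{align}
H(A_w+A_x\mid A_x+A_y)&\le\|w+x\|+\|w+y\|-\|x+y\|\notag\\
&\le\|e_a\|+\|e_{a'}\|-\|e_a+e_{a'}\|+3\gamma.\label{eq:between}
\end{align}
Start from the two points $0$ and $e_a+e_{a'}$. By \eqref{eq:relations}, we can add four points in turn, each between two earlier ones:
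\[
\begin{array}{lll}
\text{new point}&\text{between}&\text{via}\\\hline
e_a&0\text{ and }e_a+e_{a'}&(a,\ a')\\
e_{a''}&0\text{ and }e_a+e_{a'}&(a'',\ a+a'+a'')\\
e_a+e_{a''}&e_a\text{ and }e_{a''}&(a'',\ a)\\
\one_\nu&e_a+e_{a'}\text{ and }e_a+e_{a''}&(a+a',\ a+a'')
\end{array}
\]
We apply the chain rule to the variables $A_0+A_w$, as $w$ runs through these points. It shows that $\|\one_\nu\|$ is at most $\|e_a+e_{a'}\|$ plus four terms of the form~\eqref{eq:between}.

Let $\ell_1$ be the mean of $\|e_a\|$, and let $\ell_2$ be the mean of $\|e_a+e_{a'}\|$ over distinct $a,a'$. For a random basis, each pair in the last column is a uniform pair of distinct nonzero vectors. Hence
\[
\|\one_\nu\|\le\ell_2+4(2\ell_1-\ell_2+3\gamma)=8\ell_1-3\ell_2+12\gamma.
\]
The first relation in \eqref{eq:relations} also gives $\|\one_\nu\|\le\ell_1+\ell_2+\gamma$. Adding three times this inequality to the previous one, we get
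\[
4\|\one_\nu\|\le11\ell_1+15\gamma.
\]

Let $E_j$ be the mean of $\|\one_\nu\|$ over the nodes of height $j$. The mean of $\gamma$ over these nodes is at most $8b$. So $E_0\le b$ and $E_j\le\frac{11}4E_{j-1}+30b$, which yields $E_h\le(1+\frac{120}7)(11/4)^hb$.
\end{proof}

\subsection{Our lower bound}

We start with an overview. One row holds words $W(\theta)$ in the first table and $W(\theta+\one)$ in the second, with the same random bits placed between them. Every short script for this row discloses $\Omega(k)$ of these bits. About $3^h$ other rows differ by elementary vectors and act as noise. By Lemma~\ref{lem:noise}, the referee effectively sees only a quotient in which an elementary change has entropy about $s/3^h$. By Lemma~\ref{lem:fano}, the special row then contributes entropy about $(11/12)^hs$. We now give the details.

\paragraph{Parameters}
Let $k$ be large, and let $\ell=6h+5$. Take the largest $h$ with $5\ell(7L^3)^h\le k$, so that $h=\Theta(\sqrt{\log k})$. Choose $r$ so that $m=\ell n_h$ satisfies $5m\le k<10m$. Set
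\[
\alpha=\lfloor1.01^h\rfloor,\quad q=320\alpha\ell,\quad p=\Bigl\lfloor\frac mq\Bigr\rfloor,\quad
\Lambda=\bigl\lceil9(7/3)^h\bigr\rceil,\quad t=\Bigl\lfloor\frac{3^h}{40q}\Bigr\rfloor.
\]
For large $k$ we have $qp\ge k/20$ and $2.97^h\le t<3^h$. Also $\Lambda\mu_h\ge n_h$.

\paragraph{The rows}
Give each letter a distinct name $b_1\cdots b_{3h+1}$ in binary, and encode it by the $\ell$ bits $11\,0b_1\,0b_2\cdots0b_{3h+1}\,0$. In a concatenation of codewords, the pattern $11$ occurs only at the start of a codeword. Let $B(\theta)$ be the encoding of $W(\theta)$, which has $m$ bits. Let
\[
U(\theta)=\bigl(B(\theta)B(\theta+\one)\bigr)^\Lambda.
\]
A \emph{payload} is a tuple $M=(M_1,\dots,M_q)$ of $p$-bit strings. Our rows are
\[
R(\theta,M)=U(\theta)\,M_1\,U(\theta)\,M_2\cdots M_q\,U(\theta).
\]
They have length $k\cdot2^{O(h)}\le k^2$.

\begin{lemma}\label{lem:rows}
For all $\theta$ and $M$:
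\begin{enumerate}
\item If $v$ is elementary, then $\ed(R(\theta,M),R(\theta+v,M))\le m/t$.
\item $\ed(R(\theta,M),R(\theta+\one,M))\le4m$.
\item A given script of length at most $\alpha k$ turns $R(\theta,M')$ into $R(\theta+\one,M')$ for at most $2^{qp/2}$ payloads $M'$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cheap}, the first distance is at most
\[
2\Lambda(q+1)\,7^{-h}m\le40q\,3^{-h}m\le m/t.
\]
For the second, we delete the payload, delete the first $B(\theta)$, append $B(\theta)$, and insert the payload again.

For part 3, suppose that the script turns $x=R(\theta,M')$ into $y=R(\theta+\one,M')$, and consider its matching. Its cost is at most $2\alpha k<20\alpha\ell n_h$. Call a position \emph{fixed} if it is matched to the same position of the other string. Call $j$ \emph{anchored} if $M'_j$ contains a fixed position. For an anchored $j$, let $I$ be the interval from one such position to the end of the next copy of $U$. Let $e$ be the number of unmatched positions of $x$ and $y$ in $I$. We claim that $e\ge n_h/8$.

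No position of $I$ is matched to a position before $I$. The positions of $I$ that are matched beyond $I$ all lie in one of the two strings. So at least $|I|-e$ pairs lie entirely in $I$, and they form a matching of displacement at most $e$. Keeping only the pairs inside the copy of $U$, we get a matching between $U(\theta)$ and $U(\theta+\one)$ that misses at most $2e$ positions on each side.

All but $4e$ codewords of $U(\theta)$ are then matched in full to consecutive positions, and hence to equal codewords. This gives a matching of letters, of cost at most $8e$ and displacement at most $e$, between
\[
\bigl(W(\theta)W(\theta+\one)\bigr)^\Lambda\qquad\text{and}\qquad\bigl(W(\theta+\one)W(\theta)\bigr)^\Lambda.
\]
Suppose that $e<n_h/8$. In each of the $2\Lambda$ factors of the first string, the middle $L^3/2$ groups can be matched only into the factor facing them, which has the opposite parity. Lemma~\ref{lem:far} with $g=\Lambda L^3$ gives $8e\ge\Lambda\mu_h\ge n_h$. This contradiction proves the claim.

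The intervals $I$ for different $j$ are disjoint, so at most $160\alpha\ell=q/2$ indices are anchored. Hence at most $qp/2$ payload positions are fixed. It remains to see that the script and $\theta$ determine the bit at any payload position $i$ that is not fixed.

If position $i$ of $y$ is unmatched, the script gives its bit. Otherwise, the bit equals that of $x$ at the matched position $i'\ne i$. If $i'$ is outside the payload, this bit is known from $\theta$. If $i'$ is in the payload, it equals the bit of $y$ at $i'$, and we continue from $i'$. The matching is increasing, so the positions visited are strictly monotone. The process therefore ends at a known bit.
\end{proof}

\paragraph{The input distribution}
Let $N=k$ and $n=k^2$. An \emph{item with offset $v$} consists of a row number $i$, a vector $\theta$ and a payload $M$, all uniform and independent. It sets $x_i=R(\theta,M)$ and $y_i=R(\theta+v,M)$.

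We draw $t+1$ independent items. One is \emph{special} and has offset $\one$. For each of the other $t$, we choose a uniform type and use a random elementary vector of that type as the offset. All remaining rows are empty in both tables. For large $k$, the row numbers are distinct with probability at least $9/10$. Let $\mathcal{D}$ be the distribution of the two tables conditioned on this event. By Lemma~\ref{lem:rows}, their total distance is at most $5m\le k$.

\paragraph{Analysis}
Consider a linear sketch of size $s$ whose referee succeeds with factor $\alpha$ with probability at least $3/5$ on $\mathcal{D}$. By averaging, we may fix all the randomness of the protocol. For a uniform triple $(i,\theta,M)$, let
\[
X_v=f_i(R(\theta,M))+g_i(R(\theta+v,M)).
\]
Let $X$ be $X_v$ for a random elementary offset $v$, drawn as above.

We work with the independent items, without conditioning. The special item contributes $T=X_{\one}$, and the others contribute a sum $Z$ of $t$ independent copies of $X$. When the row numbers are distinct, the sketch is $Z+T$. So the referee, run on $Z+T$, produces a valid script of length at most $\alpha k$ for the special row with probability at least $1/2$.

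Let $(i,\theta,M)$ be the special item. By Lemma~\ref{lem:rows}, the values $Z+T$, $i$ and $\theta$ determine a list of at most $2^{qp/2}$ payloads that contains $M$ with probability at least $1/2$. Hence $H(M\mid Z+T,i,\theta)\le1+\frac34qp$, and
\begin{equation}\label{eq:lower}
H(Z+T)-H(Z)=I(i,\theta,M;\,Z+T)\ge\frac{qp}4-1\ge\frac k{80}-1.
\end{equation}

Next, apply Lemma~\ref{lem:noise} to $X$ with $\varepsilon=1/20$, and write $\pi=\pi_V$. Since $t^{19/20}\ge2.8^h$, we have $H(\pi X)\le2.8^{-h}s$. Conditioning does not increase entropy. So for each type, the mean of $H(\pi X_v)$ over offsets of that type is at most
\[
b_0=(h+2)\,2.8^{-h}s.
\]
In particular, $H(\pi X_0)\le b_0$.

The variables $A_\xi=\pi g_i(R(\theta+\xi,M))$ have a translation-invariant joint distribution, because $\theta$ is uniform. Moreover $A_0+A_v=\pi X_0+\pi X_v$, so Lemma~\ref{lem:fano} applies with $b=2b_0$. It gives
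\[
H(\pi T)\le H(\pi X_0)+H(A_0+A_{\one})\le39\,(11/4)^h\,b_0.
\]
Combining this with Lemma~\ref{lem:noise} and \eqref{eq:lower}, we get
\[
\frac k{80}-1\le s\Bigl(39(h+2)\Bigl(\frac{2.75}{2.8}\Bigr)^h+t^{-1/800}\Bigr)=s\cdot2^{-\Omega(h)}.
\]
Since $h=\Theta(\sqrt{\log k})$, this establishes our main result.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that the following holds for all sufficiently large $k$. Consider pairs of tables of $k$ binary strings, each of length at most $k^2$, with total edit distance at most $k$. Suppose that a randomized linear sketch over $\F$ lets the referee output, with probability at least $3/5$, scripts of total length at most $k\cdot2^{c\sqrt{\log k}}$ that turn the first table into the second. Then the sketch has at least $k\cdot2^{c\sqrt{\log k}}$ bits. This holds even if the success probability is averaged over the fixed distribution $\mathcal{D}$.
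\end{theorem}

\section{A Bound for Streaming Algorithms}

Linearity can be dropped when the tables are given by a stream of XOR updates. Let $\mathcal{U}$ be the set of triples consisting of one of the two tables, a row number, and a nonempty string of length at most $k^2$. An update toggles the presence of one triple. At the end of the stream, the triples present must describe two tables that satisfy the promise, with missing rows read as empty. Intermediate states are unrestricted.

Suppose that a one-pass algorithm, with $s$ bits of memory and free random bits, outputs scripts as in Theorem~\ref{thm:main} with probability at least $2/3$ on every such stream. We turn it into a linear sketch by the argument of Hosseini, Lovett and Yaroslavtsev~\cite{HLY19}. We repeat that argument because our task is a search problem with a promise. It uses Chang's lemma~\cite{Cha02}: if a subset of an $\F$-space has density at least $2^{-b}$, then the characters whose mean on it has absolute value at least $1/2$ span a space of dimension $O(b)$.

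Let $w\in\F^{\mathcal{U}}$ describe an input drawn from $\mathcal{D}$. Let $u_1,\dots,u_P$ be independent and uniform in $\F^{\mathcal{U}}$, where $P=4|\mathcal{U}|+24$. Write $u=\sum_ju_j$. We feed the algorithm the updates for $u_1,\dots,u_P$ and then those for $w+u$, and we fix its random bits by averaging.

Consider the sequence of memory states after the first $P$ segments. Sequences of probability below $2^{-sP}/50$ have total probability at most $1/50$. We can therefore condition on a sequence that has probability at least $2^{-(s+1)P}$ and keeps the success probability at least $2/3-1/50$. Under this conditioning, the $u_j$ are independent of each other and of $w$, and are uniform on certain sets $S_j$. At least $P/2$ of these sets have density at least $2^{-2(s+1)}$. We call them \emph{dense}.

Let $\Gamma$ be the set of characters whose mean has absolute value at least $1/2$ on at least $P/4$ dense sets. Given linearly independent elements of $\Gamma$, some dense set has this property for a quarter of them. By Chang's lemma, the annihilator $V$ of $\Gamma$ has codimension $O(s+1)$.

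Every character outside $\Gamma$ has mean at most $2^{-P/4}$ in absolute value on $u$. So the Fourier coefficients of $u$ and of $u+U_V$ differ by at most $2^{-P/4}$. The total variation distance between them is therefore at most $2^{|\mathcal{U}|-P/4}<1/50$.

A referee who receives the linear sketch $\pi_Vw$ can sample $w+u+U_V$ and run the algorithm on these updates from the last fixed state. It succeeds on $\mathcal{D}$ with probability at least $2/3-2/50>3/5$, so Theorem~\ref{thm:main} applies. The streams in this reduction are exponentially long, and the conclusion concerns algorithms whose memory bound does not depend on the length of the stream.

\begin{theorem}\label{thm:stream}
Every randomized one-pass algorithm that solves the task of Theorem~\ref{thm:main} with probability at least $2/3$, on all streams of XOR updates that satisfy the promise, uses $k\cdot2^{\Omega(\sqrt{\log k})}$ bits of memory.
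\end{theorem}

\end{document}
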